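\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
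\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}

\title{On Greenberg's $L$-invariants of the symmetric powers of an ordinary cusp form, and their independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $f$ a $p$-ordinary non-CM newform of even weight and trivial character. We give a formula, with no auxiliary hypotheses, for Greenberg's $L$-invariant of every exceptional symmetric power of $f$. We then show that these invariants are completely independent. Any finite number of them can be given arbitrary values, to any precision, by passing to a newform of the same weight which is congruent to $f$ modulo any given power of $p$ and has two more primes in its level. For a set of primes $p$ of density $63/64$, we also write down a sequence of elliptic curves over $\QQ$ along which the $L$-invariants of the symmetric square and of the symmetric sixth power satisfy no algebraic relation.
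\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

A $p$-adic $L$-function may vanish at a critical point merely because its interpolation factor does. For elliptic curves with split multiplicative reduction, Mazur, Tate, and Teitelbaum \cite{MTT86} predicted that the derivative then recovers the complex $L$-value up to a new constant, the $L$-invariant, and Greenberg and Stevens \cite{GS93} proved this. Greenberg \cite{G94} went on to define a candidate for the constant, by Galois cohomology, for ordinary motives. Let $f$ be a $p$-ordinary non-CM newform of even weight $k\geq2$, trivial character, and level $N$ prime to $p$. His theory applies to
\[ V_m=\Sym^{2m}\!\rho_f\otimes(\det\rho_f)^{-m},\qquad m=1,3,5,\dots, \]
and we write $\LL_m(f)$ for the resulting invariant. This paper is concerned with how the numbers $\LL_m(f)$ are computed and how they are related to one another.

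The earlier work runs as follows. Hida \cite{Hi04} expressed $\LL_1(f)$ through the derivative of $a_p$ in the Hida family of $f$. Harron \cite{H10} expressed $\LL_3(f)$ through derivatives of Frobenius eigenvalues in a Hida family on $\GSp(4)$. He assumed that $k\geq4$, that a Hecke algebra is \'etale, that $\Sym^3\!\rho_f$ is residually absolutely irreducible, and that a Selmer group vanishes. Harron and Jorza \cite{HJ17} treated higher powers, Hilbert modular forms, and finite slope, again under \'etaleness and vanishing hypotheses; see also \cite{Zh18}. The vanishing has since become a consequence of work of Newton and Thorne \cite{NT21,NT23}. As for relations, Greenberg suggested \cite[p.~170]{G94} that the invariant might be the same for all symmetric powers. This is so in the split multiplicative case (\cite{G94}; see \cite{Hi07,BGW26} for generalizations) and in the CM case (\cite{G94,H11}). The article \cite{H10} ends by reducing the equality $\LL_3(f)=\LL_1(f)$ to one further relation between derivatives.

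We prove three theorems. Theorem \ref{thm:A} extends the formula of \cite{H10} to all odd $m$ and removes its four assumptions, using a Galois deformation ring in place of the Hecke algebra. Given \cite{NT21,NT23}, this is a short application of the method of \cite{H10,HJ17}. It shows that the matrix of derivatives of the Frobenius eigenvalues has universal eigenvectors, and that its eigenvalues are the $\LL_m(f)$.

The main result, theorem \ref{thm:B}, says that nothing constrains these eigenvalues. Let $K\subseteq\ol\QQ_p$ be the closed subfield generated by the $a_\ell(f)^2$; it contains every $\LL_m(f)$. Given $\nu\geq1$ and any $\lambda_1,\lambda_3,\dots,\lambda_M\in K$, we find an ordinary newform $g$ of weight $k$ and level $Nq_1q_2$ with
\[ g\equiv f\pmod{p^\nu},\qquad \LL_m(g)\equiv\lambda_m\pmod{p^\nu}\quad(m=1,3,\dots,M). \]
This holds for every odd $p$, every $f$, and every $M$, with no condition on the residual representation. So Greenberg's equality fails arbitrarily close to every non-CM form, and no other continuous relation can replace it. The new ingredient is a calculation of the effect of level raising on $\LL_m$, as a Schur complement in a matrix of ``linking numbers'' of primes, together with a way to control that matrix for all $m\leq M$ at once. The tools are Ramakrishna's lifting method \cite{Ra02}, used up to bounded torsion in the spirit of Fakhruddin--Khare--Patrikis \cite{FKP22}, the doubling argument of Khare--Larsen--Ramakrishna \cite{KLR05}, and local conditions modelled on the transverse condition of Mazur--Rubin \cite{MR04}.

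Theorem \ref{thm:B} gives no control on the field of Fourier coefficients of $g$, so it says nothing about elliptic curves. Theorem \ref{thm:C} treats these by a different method. For every odd $p$ which splits in one of six imaginary quadratic fields, it gives explicit elliptic curves $E_r$ over $\QQ$, good and ordinary at $p$, such that any given non-zero polynomial is non-zero at $(\LL_1(E_r),\LL_3(E_r))$ for almost all $r$. In particular the two invariants are non-zero and different for almost all $r$. The cohomology classes we use are \'etale counterparts of the classes attached to higher Green's functions by Mellit \cite{Me08} (see also \cite{BF25}); for $m=1$ they resemble those of Flach \cite{Fl92}.

Several questions remain open. One would like to know that the $\LL_m(f)$ are non-zero and pairwise distinct for \emph{every} non-CM $f$, or at least for almost every member of each non-CM Hida family. We do not prove this. Theorem \ref{thm:C} is limited to $m=1,3$, because a cohomology group which we need to vanish is non-zero for $m=5$. Finally, we deal only with Greenberg's arithmetic invariant and prove nothing about $p$-adic $L$-functions.

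\section*{Notation and conventions}\addcontentsline{toc}{section}{Notation and conventions}

Fix an odd prime $p$ and embeddings of $\ol\QQ$ in $\mathbf C$ and in each $\ol\QQ_\ell$, giving groups $I_\ell\subseteq G_\ell\subseteq G_\QQ$. Let $\chi$ be the $p$-adic cyclotomic character. We use the normalizations of \cite{H10}: $\Frob_p$ is the arithmetic Frobenius corresponding to $p$ under the reciprocity map, so that $\chi(\Frob_p)=1$, and $\log_pp=0$. Let $\ord:G_p\to\Zp$ be the unramified homomorphism with $\ord(\Frob_p)=1$. Tate duals are denoted by $V^*$, and Bloch--Kato subgroups \cite{BK90} by $H^1_f$ and $H^1_g$.

Throughout, $f$ and $K$ are as in the introduction, $\OO$ is the ring of integers of $K$, and $m$ is odd. The set $S$ consists of $\infty$ and the primes dividing $Np$, and $G_S$ is the Galois group of the maximal extension of $\QQ$ unramified outside $S$. We have $\det\rho_f=\chi^{k-1}$ and
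\[ \rho_f|_{G_p}\sim\begin{pmatrix}\chi^{k-1}\delta^{-1}&*\\0&\delta\end{pmatrix} \]
with $\delta$ unramified. Put $\psi=\chi^{k-1}\delta^{-2}$.

The projective image of $\rho_f$ is an open subgroup of the $K$-points of a form of $\PGL_2$ over $K$ (\cite{Ri85,Pi98}). The form is split, since $I_p$ contains an element whose eigenvalue ratio lies in $\Zp^\times$ and has infinite order. We therefore write the projectivization of $\rho_f$ as $\varrho:G_\QQ\to\PGL_2(K)$, with $\varrho|_{G_p}=\smat{\psi}{*}{0}{1}$, and regard $V_m$ as a representation over $K$. As $\mathfrak{sl}_2(K)$ is perfect, $(\varrho,\chi)$ has open image in $\PGL_2(K)\times\Zp^\times$.

\section{Greenberg's \texorpdfstring{$L$}{L}-invariant of a symmetric power}

We recall the definition of $\LL_m(f)$, check that it always makes sense, and derive the general formula.

\subsection{Local cohomology and Selmer groups}

The representation $V_m$ is self-dual, so $V_m^*=V_m(1)$. It has a decreasing $G_p$-stable filtration $F^iV_m$, with $G_p$ acting on $\gr^iV_m$ by $\psi^i$ for $-m\leq i\leq m$.

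\begin{lemma}\label{lem:local}\mbox{}
\begin{enumerate}
\item[(a)] For $\ell\neq p$ we have $H^2(\QQ_\ell,V_m)=0$, $H^1_f(\QQ_\ell,V_m)=H^1(\QQ_\ell,V_m)$, and $H^1_f(\QQ_\ell,V_m^*)=0$. If $\varrho(I_\ell)$ is infinite, then $H^1(\QQ_\ell,V_m)=H^1(\QQ_\ell,V_m^*)=0$.
\item[(b)] We have $H^2(\Qp,\psi^i)=0$ for all $i$, and $H^0(\Qp,\psi^i)=0$ for $i\neq0$. The group $H^1(\Qp,F^0V_m)$ injects into $H^1(\Qp,V_m)$ and surjects onto $H^1(\Qp,\gr^0V_m)$. Its subspace of classes with unramified image in $H^1(\Qp,\gr^0V_m)$ is $H^1_f(\Qp,V_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\varrho(I_\ell)$ is finite, the Frobenius eigenvalues on $V_m$ have complex absolute value $1$. Otherwise the inertia invariants form a line on which $G_\ell$ acts by $\chi^m$. Thus $H^0(\QQ_\ell,V_m^*)=0$ in both cases, and $H^0(\QQ_\ell,V_m)=0$ in the second. Part (a) follows by local duality and the Euler characteristic formula.

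On $I_p$ we have $\psi=\chi^{k-1}$. So $\psi^i=\chi$ would force $i=1$, $k=2$, and $\delta^2=1$, against the Ramanujan bound. This gives all of (b) except the last sentence. The subspace described there has dimension $m+\dim H^0(\Qp,V_m)$ and contains $H^1_f(\Qp,F^0V_m)$. The latter has the same dimension and lies in $H^1_f(\Qp,V_m)$, which again has that dimension.
\end{proof}

\begin{proposition}\label{prop:vanish}
The groups $H^1_f(\QQ,V_m)$, $H^1_f(\QQ,V_m^*)$, and $H^2(G_S,V_m)$ vanish, and restriction gives an isomorphism
\begin{equation}\label{eq:PT}
H^1(G_S,V_m)\cong H^1(\Qp,V_m)/H^1_f(\Qp,V_m).
\end{equation}
\end{proposition}
\begin{proof}
Theorem A of \cite{NT23} states that $H^1_f(L^+,\operatorname{ad}r)=0$ if $r$ is attached to a conjugate self-dual regular algebraic cuspidal representation of $\mathrm{GL}_n$ over a CM field $L$ and $r(G_{L(\mu_{p^\infty})})$ is enormous. Take $L$ imaginary quadratic. By \cite{NT21} and quadratic base change, $\Sym^m\!\rho_f|_{G_L}$ is cuspidal automorphic, and a Tate twist of it is conjugate self-dual because $k$ is even. The Zariski closure of $\rho_f(G_{L(\mu_{p^\infty})})$ is $\SL_2$, so the image is enormous (see the examples in \cite[\S2]{NT23}). The $G_\QQ$-module $\operatorname{ad}r$ has the direct summand $\mathfrak{sp}_{m+1}=V_1\oplus V_3\oplus\dots\oplus V_m$. Hence $H^1_f(\QQ,V_m)=0$.

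Both $F^1V_m$ and the invariants of complex conjugation in $V_m$ have dimension $m$, so the Greenberg--Wiles formula gives $H^1_f(\QQ,V_m^*)=0$. The other assertions follow from the Poitou--Tate sequence and lemma \ref{lem:local}.
\end{proof}

\subsection{The \texorpdfstring{$L$}{L}-invariant and its dual description}

Fix a basis of $\gr^0V_m$. By \eqref{eq:PT} and lemma \ref{lem:local}(b), the classes in $H^1(G_S,V_m)$ whose restriction to $G_p$ comes from $F^0V_m$ form a line. This line has a unique generator $\cc_m$ whose image in $H^1(\Qp,\gr^0V_m)=\Hom(G_p,K)$ has the form
\[ \log_p\chi+\LL_m(f)\ord . \]
This is Greenberg's definition of $\LL_m(f)$; see \cite[\S1.2]{H10}.

Say that $y\in H^1(\QQ,V_m^*)$ is a \emph{dual class} if it is trivial at every $\ell\neq p$ and its restriction to $G_p$ comes from $(F^0V_m)(1)$. It then has a component $\kappa(y)\in H^1(\Qp,K(1))$. By Kummer theory $\log_p$ and $\ord_p$ are defined on this group.

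\begin{lemma}\label{lem:dual}
Every dual class satisfies $\log_p\kappa(y)=\LL_m(f)\ord_p\kappa(y)$. There is a dual class in $H^1(G_S,V_m^*)$ with $\ord_p\kappa(y)\neq0$.
\end{lemma}
\begin{proof}
The local pairings of $\cc_m$ with $y$ sum to zero. Only the one at $p$ contributes, and it equals $\pm(\LL_m(f)\ord_p\kappa(y)-\log_p\kappa(y))$.

Since $H^2(\Qp,(F^1V_m)(1))=0$, some local class with values in $(F^0V_m)(1)$ has $\ord_p\kappa\neq0$. By proposition \ref{prop:vanish} and Poitou--Tate, there is a $y\in H^1(G_S,V_m^*)$ which is trivial at the other primes of $S$ and agrees with this class modulo $H^1_f(\Qp,V_m^*)$. That subgroup annihilates $H^1_f(\Qp,V_m)$. So by lemma \ref{lem:local}(b) its elements come from $(F^0V_m)(1)$ and have $\ord_p\kappa=0$.
\end{proof}

\subsection{Formula for the \texorpdfstring{$L$}{L}-invariant}

Let $M$ be odd and let $K'\supseteq K$ be a coefficient field for $\rho_f$. Then $\Sym^M\!\rho_f$ takes values in $\GSp_{M+1}(K')$. Its restriction to $G_p$ is upper triangular, with diagonal characters $\phi_i=(\chi^{k-1}\delta^{-1})^{M-i}\delta^i$ for $0\leq i\leq M$.

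Consider its deformations to Artinian local $K'$-algebras with residue field $K'$ which are unramified outside $S$, symplectic with the same multiplier, and conjugate on $G_p$ into the Borel subgroup. Since $\Sym^M\!\rho_f$ is absolutely irreducible and the $\phi_i$ are distinct, these are pro-represented by a ring $\mathcal R_M$. The diagonal characters of the universal deformation are
\[ \phi_i\cdot\exp(s_i\log_p\chi+u_i\ord),\qquad s_i,u_i\in\mathcal R_M, \]
with $s_{M-i}=-s_i$ and $u_{M-i}=-u_i$. Thus the $s_i$ are the weight variables, and the $u_i$ are logarithms of normalized Frobenius eigenvalues. Let
\[ t_m(i)=\sum_{j=0}^m(-1)^j\binom mj\binom{m+j}j\binom ij\binom Mj^{-1} \]
be the discrete Chebyshev polynomial of degree $m$. These polynomials are orthogonal for the counting measure on $\{0,\dots,M\}$, and $t_m(M-i)=-t_m(i)$ for odd $m$.

\begin{theoremA}\label{thm:A}
Let $p$ be odd, and let $f$ be a $p$-ordinary non-CM newform of even weight $k\geq2$, trivial character, and level prime to $p$. Then $\mathcal R_M=K'[[s_0,\dots,s_{(M-1)/2}]]$. For odd $m\leq M$, the vector $(t_m(i))_i$ is an eigenvector of the linearization of $(s_i)\mapsto(u_i)$, with eigenvalue $\LL_m(f)$. Consequently
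\[ \LL_m(f)=\frac{\sum_{i=0}^Mt_m(i)\,\partial u_i}{\sum_{i=0}^Mt_m(i)\,\partial s_i} \]
for every tangent vector $\partial$ for which the denominator is non-zero.
\end{theoremA}
\begin{proof}
We have $\mathfrak{sp}_{M+1}=\bigoplus V_m\otimes K'$, the sum being over odd $m\leq M$, and the Borel subalgebra is $\mathfrak b=\bigoplus F^0V_m\otimes K'$. The groups $H^2(G_S,\mathfrak{sp}_{M+1})$ and $H^2(\Qp,\mathfrak b)$ vanish. So across a small extension a deformation has a global lift, and also a Borel-valued lift on $G_p$. By \eqref{eq:PT} the global lift can be adjusted so that it is Borel-valued on $G_p$. Hence $\mathcal R_M$ is formally smooth, and the $\cc_m$ are a basis of its tangent space.

In $\End(\Sym^M)$, the sum of the irreducible $\mathfrak{sl}_2$-summands of dimension at most $2m+1$ is the image of the elements of degree at most $m$ of the enveloping algebra. The Casimir element acts by a scalar, so the weight zero part of this image consists of the matrices $\diag(P(i))$ with $\deg P\leq m$. Different summands are orthogonal for the trace form. Therefore $\diag(t_m(i))$ is a basis of $\gr^0V_m$. In the direction $\cc_m$ we then have $\partial s_i=t_m(i)$ and $\partial u_i=\LL_m(f)t_m(i)$. The $t_m$ are a basis of the vectors with $s_{M-i}=-s_i$, which gives the first two assertions. The last follows from orthogonality.
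\end{proof}

\begin{remark}
For $M=m=3$ we have $t_3=(1,-3,3,-1)$. The family in \cite{H10} has diagonal characters $\theta_1\theta_2\mu_1$, $\theta_2\mu_2$, $\theta_1\mu_2^{-1}$, $\mu_1^{-1}$. Twisting it so as to fix the multiplier changes neither sum, as $\sum t_3(i)=0$. In its first weight direction, theorem \ref{thm:A} gives
$\LL_3(f)=(-\partial_1\mu_1/\mu_1+3\partial_1\mu_2/\mu_2)(\Frob_p)$, which is \cite[Theorem A]{H10}.
\end{remark}

\section{Prescribing the \texorpdfstring{$L$}{L}-invariants}

Fix an odd $M$ and elements $\lambda_m\in K$ with $\lambda_m\neq\LL_m(f)$. In this section $m$ ranges over the odd integers up to $M$, and is often dropped from the notation. We work modulo $p^n$ for a large $n$.

A \emph{constant} is a non-negative integer which depends only on $f$, $M$, the $\lambda_m$, and the choices made in \S\ref{sec:lattices}. It does not depend on $n$ or on any auxiliary prime. The letter $c$ denotes a constant which may grow from line to line. A group is \emph{negligible} if $p^c$ kills it, and $x\approx y$ means $p^c(x-y)=0$. For a fixed $\lambda\in K$, the relation $a\approx\lambda b$ means $p^ca=(p^c\lambda)b$.

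\subsection{Lattices and a Frobenius element}\label{sec:lattices}

The compact group $\varrho(G_\QQ)$ stabilizes a vertex or an edge of the tree of $\PGL_2(K)$. After an upper triangular change of basis, this vertex or edge lies in the standard apartment. Then $\varrho(G_\QQ)$ normalizes an order $\mathcal A=\smat{\OO}{\mathfrak a}{\mathfrak a'}{\OO}$, where $\mathfrak a$ and $\mathfrak a'$ are fractional ideals.

For $s\geq1$ put $U_s=\SL_2(K)\cap(1+p^s\mathcal A)$, which we also view inside $\PGL_2(K)$, and let $\Gamma=\varrho(G_\QQ)U_1$. Let $T_1\subseteq V_1$ be the trace zero part of $\mathcal A$, and let $T=T_m$ be the image of $T_1^{\otimes m}$ under the projection $V_1^{\otimes m}\to V_m$. This lattice is $\Gamma$-stable, and $U_n$ acts trivially on $\ol T=T/p^nT$. Like $T_1$, it is the sum of its weight spaces:
\[ T=\bigoplus_{j=-m}^m\OO e_j,\qquad\diag(t,1)e_j=t^je_j,\qquad F^iT=\bigoplus_{j\geq i}\OO e_j. \]
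Fix a generator of $\Zp(1)$, and let $e_j^*$ be the dual basis of $T^*=\Hom(T,\OO(1))$.

For a fixed lattice $\Lambda$ and a fixed group $G_v$ or $G_S$, the injection $H^i(\Lambda)/p^n\to H^i(\Lambda/p^n)$ has negligible cokernel. We use this without comment. Define $H^1_f(\QQ_v,\ol T)$ as the image of the classes in $H^1(\QQ_v,T)$ which map into $H^1_f(\QQ_v,V_m)$, and similarly for $\ol T^*$. These groups are exact annihilators of each other. By proposition \ref{prop:vanish}, the Selmer groups $H^1_f(\QQ,\ol T)$ and $H^1_f(\QQ,\ol T^*)$ are negligible (see \cite[Chapter 1]{Ru00}).

A class $x$ with values in $\ol T$ is \emph{of type $F^0$} if its restriction to $G_p$ lifts to $H^1(\Qp,F^0\ol T)$. The image of a lift in $\Hom(G_p,\OO/p^n)e_0$ has the form
\[ \bigl(b_p(x)\,p^{-1}\log_p\chi+a_p(x)\ord\bigr)e_0 . \]
By lemma \ref{lem:local}(b), the coordinates $a_p(x)$ and $b_p(x)$ are well defined up to $\approx$. Let $\NN_p\subseteq H^1(\Qp,\ol T)$ consist of the classes having a lift with $b_p=0$. By the same lemma, $p^c\NN_p\subseteq H^1_f(\Qp,\ol T)$ and $p^cH^1_f(\Qp,\ol T)\subseteq\NN_p$.

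Fix a constant $c_0$, large enough for what follows and for lemma \ref{lem:classes}. Rescaling $\cc_m$ gives a class $x_p\in H^1(G_S,T)$ which comes from $F^0T$ at $p$ and has
\[ b_p(x_p)=p^{c_0},\qquad a_p(x_p)=p^{c_0-1}\LL_m(f). \]
Rescaling the class of lemma \ref{lem:dual} gives $y_p\in H^1(G_S,T^*)$ which is trivial at the primes $\ell\neq p$ of $S$, and whose local pairing with $x\in\NN_p$ is $p^{c_0}a_p(x)$.

\begin{lemma}\label{lem:sigma}
The $V_m$ and $V_m^*$ are pairwise non-isomorphic irreducible $\Qp[G_\QQ]$-modules. There is a $\sigma\in G_\QQ$ with $1\neq\chi(\sigma)\in1+p\Zp$ and $\varrho(\sigma)=\diag(\chi(\sigma),1)$ such that, for every $m$, the coefficient of $e_0$ in $x_p(\sigma)$ and the coefficient of $e_1^*$ in $y_p(\sigma)$ are non-zero.
\end{lemma}
These coefficients do not depend on the choice of cocycles, since $\sigma$ fixes $e_0$ and $e_1^*$.
\begin{proof}
The image $H$ of $(\varrho,\chi)$ is open. The associative $\Qp$-algebra generated by $\mathfrak{sl}_2(K)$ acting on $V_m$ is a $K$-vector space, and hence is $\End_K(V_m)$. This gives irreducibility. The modules are distinguished by their dimensions and by the action of $H\cap(1\times\Zp^\times)$. Openness also provides a $\sigma$ with the required values of $\varrho$ and $\chi$.

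By Lazard's comparison with Lie algebra cohomology and Whitehead's lemma, $H^1(H,V_m)=H^1(H,V_m^*)=0$. So $x_p$ and $y_p$ restrict to non-zero homomorphisms on $G'=\ker(\varrho,\chi)$. By irreducibility, each coefficient in question is a non-zero homomorphism $G'\to K$. A $\Zp$-module is not covered by finitely many fibres of such homomorphisms, so $\sigma'\sigma$ works for a suitable $\sigma'\in G'$.
\end{proof}

We fix such a $\sigma$.

\subsection{Auxiliary primes and their cohomology classes}

Let $L_n'$ be the field cut out by $\varrho$ modulo $U_{3n}$ and $\chi$ modulo $p^{3n}$. Let $L_n$ be the maximal abelian extension of $L_n'$ of exponent dividing $p^n$ which is unramified outside $S$. It is finite and Galois over $\QQ$.

An \emph{auxiliary prime} is a prime of $L_n$, not above $S$, whose Frobenius over $\QQ$ is $\sigma|_{L_n}$. We use the same letter $q$ for it and for the rational prime below it. Auxiliary primes correspond bijectively to the primes of degree one of the fixed field $L_n^\sigma$, not above $S$, with Frobenius $\sigma$. We measure densities relative to this set.

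For each auxiliary prime choose a decomposition group $G_q\subseteq G_\QQ$ above it and a Frobenius element $\varphi_q\in G_q$. Choose also $\tau_q\in I_q$ mapping to our generator of $\Zp(1)$ under the tame character. We have $q\equiv\chi(\sigma)\pmod{p^{3n}}$, and $\ol T=\bigoplus_j(\OO/p^n)(j)\,e_j$ as a $G_q$-module. For $x\in H^1(\QQ_q,\ol T)$ put
\[ a_q(x)=\text{the coefficient of $e_0$ in }x(\varphi_q),\qquad b_q(x)=\text{the coefficient of $e_1$ in }x(\tau_q). \]
For $y\in H^1(\QQ_q,\ol T^*)$, let $a_q^*(y)$ be $\pm$ the coefficient of $e_1^*$ in $y(\varphi_q)$, and let $b_q^*(y)$ be $\pm$ the coefficient of $e_0^*$ in $y(\tau_q)$. The signs are fixed below.

The valuations of the $q^j-1$ for $0<|j|\leq M+1$ are bounded independently of $n$ and $q$. So $H^1(\QQ_q,(\OO/p^n)(j))$ is negligible for $j\neq0,1$. Up to negligible groups, it is spanned for $j=0$ by the unramified class, and for $j=1$ by the Kummer class of $q$. These two classes pair to $\pm1$. Hence $(a_q,b_q)$ has negligible kernel, and the signs can be chosen, independently of $q$, so that the local pairing satisfies
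\begin{equation}\label{eq:pairing}
\langle x,y\rangle_q\approx a_q(x)b_q^*(y)-b_q(x)a_q^*(y).
\end{equation}
The reductions of $x_p$ and $y_p$ are trivial on $G_{L_n}$. So by lemma \ref{lem:sigma} there are non-zero $u,u^*\in\OO$, independent of $n$ and $q$, with
\[ a_q(x_p)\equiv u,\qquad a_q^*(y_p)\equiv u^*\pmod{p^n}. \]

\begin{lemma}\label{lem:classes}
For each auxiliary prime $q$ there are classes $x_q\in H^1(G_{S\cup\{q\}},\ol T)$ and $y_q\in H^1(G_{S\cup\{q\}},\ol T^*)$, lying in $H^1_f$ at every place of $S$, such that $x_q|_{G_p}\in\NN_p$ and
\[ x_q(\tau_q)=p^{c_0}e_1,\qquad y_q(\tau_q)=\pm p^{c_0}e_0^*,\qquad b_q^*(y_q)=p^{c_0}. \]
If $q$ and $q'$ are equal, or lie over different rational primes, then
\begin{equation}\label{eq:recip}
a_{q'}(x_q)\approx a_q^*(y_{q'}),\qquad a_p(x_q)\approx u^*.
\end{equation}
\end{lemma}
\begin{proof}
Evaluation at $\tau_q$ identifies $H^1(\QQ_q,\ol T)/H^1_f$ with the subgroup of $\ol T$ on which $\sigma$ acts as $q$, and this subgroup contains $e_1$. By Poitou--Tate, the obstruction to realizing a given element by a global class which lies in $H^1_f$ away from $q$ is in the dual of $H^1_f(\QQ,\ol T^*)$. This group is negligible, with a bound not involving $\sigma$. So $x_q$ exists if $c_0$ is large enough, and the same argument gives $y_q$.

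The local pairings of $x_q$ with $y_{q'}$ sum to zero, and only $q$ and $q'$ contribute. By \eqref{eq:pairing} the sum is $\approx p^{c_0}(a_{q'}(x_q)-a_q^*(y_{q'}))$, also when $q=q'$. For $x_q$ and $y_p$, only $p$ and $q$ contribute, and the sum is $\approx p^{c_0}(a_p(x_q)-u^*)$.
\end{proof}

Fix such classes for every auxiliary prime and every $m$.

\subsection{Choosing two primes}

The ``self-linking number'' $a_q(x_q)$ is not governed by a Chebotarev condition on $q$. Following the idea of \cite{KLR05}, we get around this by using two primes for which it has the same value.

\begin{proposition}\label{prop:double}
There is a constant $c_1$ with the following property. For each $n$ there are elements $d_m\in\OO$ such that, for any $\alpha_m,\beta_m\in p^{c_1}\OO$, one can find auxiliary primes $q_1,q_2$, over distinct rational primes outside any given finite set, with
\[ \bigl(a_{q_i}(x_{q_j})\bigr)_{i,j}\approx A_m:=\begin{pmatrix}d_m&d_m+\beta_m\\d_m+\alpha_m&d_m\end{pmatrix}\qquad\text{for every }m. \]
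\end{proposition}
\begin{proof}
Let $W=\bigoplus_m(T_m\oplus T_m^*)$ and $\ol W=W/p^n$. The classes $x_q,y_q$, for all $m$, restrict to a $G_\QQ$-equivariant homomorphism $G_{L_n}\to\ol W$. It cuts out an extension $L(q)/L_n$, whose Galois group $H_q$ we view as a subgroup of $\ol W$.

The group $H_q$ contains the image of $\tau_q$, which is the reduction of the fixed vector $p^{c_0}(e_1,\pm e_0^*)_m\in W$. All components of this vector are non-zero. By lemma \ref{lem:sigma} it generates a $\Zp[G_\QQ]$-submodule of finite index in $W$. Hence $H_q\supseteq p^{c_1}\ol W$ for a constant $c_1$.

The extension $L(q)/L_n'$ is abelian of exponent dividing $p^n$, and is unramified outside $S\cup\{q\}$. By the maximality of $L_n$, the inertia groups above $q$ generate $H_q$. It follows that, for primes $q^{(1)},\dots,q^{(J)}$ over distinct rational primes, the compositum of the $L(q^{(i)})$ has Galois group $\prod_iH_{q^{(i)}}$ over $L_n$.

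The tuple $(a_q(x_q))_m$ takes finitely many values. So there are $d_m\in\OO$ such that it equals $(d_m\bmod p^n)_m$ on a set $\mathcal Q$ of positive upper density. Let $\alpha_m,\beta_m$ be given. For $q\in\mathcal Q$, consider the following condition on an auxiliary prime $q'$:
\begin{equation}\label{eq:cheb}
a_{q'}(x_q)=a_q(x_q)+\alpha_m,\qquad a_{q'}^*(y_q)=a_q^*(y_q)+\beta_m\qquad\text{for all }m.
\end{equation}
It depends only on the image of $\varphi_{q'}$ in the coset $H_q\varphi_q\subseteq\Gal(L(q)/\QQ)$, and is invariant under conjugation by $\Gal(L(q)/L_n^\sigma)$. It holds when this image is $h\varphi_q$, where $h=(\alpha_me_0,\pm\beta_me_1^*)_m\in H_q$.

Take $q^{(1)},\dots,q^{(J)}\in\mathcal Q$ over distinct rational primes outside the given finite set. By Chebotarev's theorem, the $q'$ for which \eqref{eq:cheb} fails for all $J$ of them have density at most $(1-1/\#\ol W)^J$. For large $J$ this is less than the upper density of $\mathcal Q$. So infinitely many $q_2\in\mathcal Q$ satisfy \eqref{eq:cheb} with $q$ equal to some $q_1=q^{(i)}$. This gives three entries of the matrix. For the fourth, two applications of \eqref{eq:recip} give
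\[ a_{q_1}(x_{q_2})\approx a_{q_2}^*(y_{q_1})=a_{q_1}^*(y_{q_1})+\beta_m\approx d_m+\beta_m. \qedhere\]
\end{proof}

We now choose $\alpha$ and $\beta$, separately for each $m$. Put
\[ \mu=\frac{uu^*}{p^{c_0-1}(\LL_m(f)-\lambda_m)}\in K^\times,\qquad t=\mu-d . \]
The element $\mu$ does not depend on $n$. Since $p$ is odd, one of the two choices $\alpha=\pm p^{c_1}$ satisfies $\ord_p(\alpha-t)\leq\ord_pt$. Make this choice and put $\beta=\alpha t/(\alpha-t)$, which lies in $p^{c_1}\OO$. Then $\alpha+\beta=\alpha^2/(\alpha-t)$ and $\alpha\beta=t(\alpha+\beta)$, so
\begin{equation}\label{eq:det}
\det A=-d(\alpha+\beta)-\alpha\beta=-(\alpha+\beta)\mu .
\end{equation}
As $\ord_p(\alpha-t)\geq\min(0,\ord_p\mu)$, we have $\ord_p\det A\leq c$.

Let $Q=\{q_1,q_2\}$ be given by proposition \ref{prop:double}, and put $P=\{p\}\cup Q$. For $q\in Q$, let $\NN_q\subseteq H^1(\QQ_q,\ol T)$ be spanned by the tame cocycle with $\varphi_q\mapsto0$ and $\tau_q\mapsto e_1$.

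\begin{proposition}\label{prop:schur}\mbox{}
\begin{enumerate}
\item[(a)] Let $x\in H^1(G_{S\cup Q},\ol T)$ be of type $F^0$, with $a_{q_1}(x)=a_{q_2}(x)=0$. Then
\[ a_p(x)\approx p^{-1}\lambda_m\,b_p(x)\qquad\text{and}\qquad p^cx\in b_p(x)\,H^1(G_{S\cup Q},\ol T). \]
\item[(b)] The map $H^1(G_{S\cup Q},\ol T)\to\bigoplus_{v\in P}H^1(\QQ_v,\ol T)/\NN_v$ has negligible cokernel.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Write $t_0,t_1,t_2$ for $b_p(x),b_{q_1}(x),b_{q_2}(x)$. The class $p^{c_0}x-t_0x_p-t_1x_{q_1}-t_2x_{q_2}$ is of type $F^0$ and has $b_v\approx0$ for all $v\in P$. By lemma \ref{lem:local}, $p^c$ times this class lies in the negligible group $H^1_f(\QQ,\ol T)$. Hence
\begin{equation}\label{eq:expand}
p^{c_0}x\approx t_0x_p+t_1x_{q_1}+t_2x_{q_2}.
\end{equation}
Applying $a_{q_1}$ and $a_{q_2}$ gives $A\binom{t_1}{t_2}\approx-ut_0\binom11$. Multiplying by the adjugate of $A$ gives
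\[ (\det A)\,t_1\approx u\beta t_0,\qquad(\det A)\,t_2\approx u\alpha t_0 . \]
Since $\ord_p\det A\leq c$, this and \eqref{eq:expand} prove the second assertion. By \eqref{eq:det} we also get $t_1+t_2\approx-(u/\mu)t_0$. Applying $a_p$ to \eqref{eq:expand} and using \eqref{eq:recip}, we obtain
\[ p^{c_0}a_p(x)\approx\bigl(p^{c_0-1}\LL_m(f)-uu^*/\mu\bigr)t_0=p^{c_0-1}\lambda_mt_0 . \]

(b) By \eqref{eq:PT}, the map $H^1(G_S,\ol T)\to H^1(\Qp,\ol T)/\NN_p$ has negligible cokernel. The classes $x_{q_1}$ and $x_{q_2}$ lie in $\NN_p$ at $p$. For $q\in Q$, the map $a_q:H^1(\QQ_q,\ol T)/\NN_q\to\OO/p^n$ has negligible kernel. On the span of $x_{q_1}$ and $x_{q_2}$, the map $(a_{q_1},a_{q_2})$ is given by $A$ up to $\approx$, and so has negligible cokernel.
\end{proof}

\subsection{Lifting to characteristic zero}

Let $n\leq s\leq\infty$, with $U_\infty=1$. For $v\in P$, call a homomorphism $G_v\to\Gamma/U_s$ \emph{good} if it is congruent to $\varrho$ modulo $U_n$ and has the following form:
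\begin{itemize}
\item for $v=q\in Q$, it is tame, it sends $\varphi_q$ to $\diag(q,1)$, and it sends $\tau_q$ to an upper triangular unipotent matrix;
\item for $v=p$, it is upper triangular, and the ratio of its diagonal entries is congruent to $\psi$ modulo $p^s$ on $I_p$.
\end{itemize}
An \emph{$s$-solution} consists of a continuous homomorphism $\varrho_s:G_{S\cup Q}\to\Gamma/U_s$, congruent to $\varrho$ modulo $U_n$, and elements $g_v\in U_n$ for $v\in P$ such that $g_v^{-1}\varrho_sg_v$ is good on $G_v$. By the definition of auxiliary primes, $\varrho$ modulo $U_{3n}$ is a $3n$-solution, with all $g_v=1$.

\begin{proposition}\label{prop:lift}
If $n$ is large, there is an $\infty$-solution.
\end{proposition}
\begin{proof}
We show that, for $s\geq3n$, any $s$-solution is congruent modulo $U_{s-c}$ to an $(s+1)$-solution. Passing to the limit then proves the proposition.

For $t\geq n$, the map $1+p^tX\mapsto X$ identifies $U_t/U_{t+n}$ with $\ol T_1$. Under these identifications the inclusion $U_t\subseteq U_{t-c}$ induces multiplication by $p^c$. So if a class which obstructs lifting from $\Gamma/U_t$ to $\Gamma/U_{t+n}$ lies in a negligible group, it vanishes once $t$ is lowered by a constant. Start with $t=s$, and write $\varrho_t$ for the reduction of $\varrho_s$. We shall lower $t$ three times.

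\emph{Local lifts.} At a prime $\ell\neq p$ of $S$, the obstruction lies in $H^2(\QQ_\ell,\ol T_1)$. At $p$, the ratio of the diagonal entries is $\psi$ times an unramified character, which we lift arbitrarily. The obstruction to a good lift then lies in $H^2(\Qp,F^1\ol T_1)$. These groups are negligible by lemma \ref{lem:local}. At $q\in Q$, every good homomorphism has a good lift, obtained by lifting the upper right entry of the image of $\tau_q$. So after lowering $t$, the restriction of $\varrho_t$ to each $G_v$ with $v\in S\cup Q$ lifts to $\Gamma/U_{t+n}$. For $v\in P$ we have a good lift $\eta_v$ of $g_v^{-1}\varrho_tg_v$.

\emph{A global lift.} The global obstruction is now a locally trivial class in $H^2(G_{S\cup Q},\ol T_1)$. By Poitou--Tate, the group of such classes is dual to a subgroup of $H^1_f(\QQ,\ol T_1^*)$, so it is negligible. After lowering $t$ again, we obtain a lift $\tilde\varrho:G_{S\cup Q}\to\Gamma/U_{t+n}$ of $\varrho_t$.

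\emph{Restoring the local conditions.} For $v\in P$ we have $g_v^{-1}\tilde\varrho g_v=(1+p^tz_v)\eta_v$ on $G_v$, with $z_v\in Z^1(G_v,\ol T_1)$. Lowering $t$ multiplies the $z_v$ by $p^c$. So by proposition \ref{prop:schur}(b) we may assume that there is a global cocycle $z$ whose class agrees with that of $z_v$ modulo $\NN_v$ for all $v\in P$. Each class in $\NN_v$ contains a cocycle which carries good homomorphisms to good ones, and coboundaries correspond to conjugation by $U_t$. Hence $(1-p^tz)\tilde\varrho$ is a $(t+n)$-solution, after the $g_v$ are modified by elements of $U_t$.

In all we have $t\geq s-c$. For $n>c$ this gives $t\geq n$ and $t+n\geq s+1$, as required.
\end{proof}

\subsection{The \texorpdfstring{$L$}{L}-invariants of the lift}

We use the regular case of the Fontaine--Mazur conjecture in the following form. A continuous, odd, irreducible, finitely ramified representation $G_\QQ\to\mathrm{GL}_2(\ol\QQ_p)$ which is de Rham at $p$ with distinct Hodge--Tate weights comes, up to twist, from a cuspidal eigenform. This is \cite[Theorem 1.0.4]{Pan22} for $p\geq5$. The remaining cases for $p=3$ are proved in the preprint \cite{Zh24}.

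\begin{theoremA}\label{thm:B}
Let $p$ be odd, and let $f$ be a $p$-ordinary non-CM newform of even weight $k\geq2$, trivial character, and level $N$ prime to $p$. Let $K\subseteq\ol\QQ_p$ be the closed subfield generated by the $a_\ell(f)^2$. Let $M$ be odd, let $\lambda_1,\lambda_3,\dots,\lambda_M\in K$, and let $\nu\geq1$. Then there are infinitely many pairs of distinct primes $q_1,q_2\nmid Np$ for which there is a $p$-ordinary non-CM newform $g$ of weight $k$, trivial character, and level $Nq_1q_2$ such that
\begin{enumerate}
\item[(a)] $a_\ell(g)\equiv a_\ell(f)\pmod{p^\nu}$ for all primes $\ell\nmid Nq_1q_2$;
\item[(b)] $\LL_m(g)\in\lambda_m+p^\nu\OO$ for all odd $m\leq M$.
\end{enumerate}
\end{theoremA}
\begin{proof}
After a small change in the $\lambda_m$, we may assume $\lambda_m\neq\LL_m(f)$. Take $n$ large, choose $Q$ as above, and let $\varrho'$ be the homomorphism given by proposition \ref{prop:lift}. Conjugating it, we may take $g_p=1$. Write $\varrho'=w\varrho$ with $w:G_{S\cup Q}\to U_n\subseteq\SL_2(K)$. Then $\rho'=w\rho_f$ is a representation with determinant $\chi^{k-1}$, and it is congruent to $\rho_f$ modulo $p^{n-c}$.

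\emph{The form $g$.} For large $n$, the representation $\rho'$ is irreducible. On $G_p$ it has the form $\smat{\chi^{k-1}\delta'^{-1}}{*}{0}{\delta'}$ with $\delta'$ unramified and close to $\delta$. So it is semistable, and it is crystalline because the ratio of the two characters is not $\chi$. Hence $\rho'=\rho_g$ for an ordinary newform $g$ of weight $k$, trivial character, and level prime to $p$, and (a) holds for large $n$.

At $q\in Q$ the ratio of the Frobenius eigenvalues is $q$. By the Ramanujan bound $\rho'$ is ramified at $q$, and inertia acts unipotently. So $q$ divides the level exactly once, and $g$ is non-CM.

Let $\ell\mid N$. The eigenvalues of $\rho'(I_\ell)$ are roots of unity of bounded order, so $\rho'$ and $\rho_f$ have the same trace on $I_\ell$ for large $n$. If $\rho_f$ has non-trivial monodromy at $\ell$, then so does $\rho'$, by the congruence. If not, the ratio of the Frobenius eigenvalues of $\rho_f$ is not $\ell^{\pm1}$. The same then holds for $\rho'$, which therefore has trivial monodromy. Thus the conductors at $\ell$ agree, and $g$ has level $Nq_1q_2$.

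\emph{The invariants.} Let $T'$ be the lattice $T_m$ with $G_\QQ$ acting through $\varrho'$. Then $T'/p^n=\ol T$, compatibly with the filtrations at $p$. Let $\cc'\in H^1(G_{S\cup Q},T')$ be a multiple of the class $\cc_m$ of $g$ which is primitive modulo torsion.

The image of $\cc'$ in $H^1(\Qp,T'/F^0T')$ is torsion. This torsion subgroup is negligible, because $I_p$ acts on the graded pieces by fixed characters of infinite order. So $p^c\cc'$ comes from $F^0T'$ at $p$. Its coordinates are $b_p=b$ and $a_p=p^{-1}\LL_m(g)b$ for some $b\in\OO$. Let $x$ be the reduction of $p^c\cc'$ modulo $p^n$.

For $q\in Q$, lemma \ref{lem:local}(a) applied to $g$ gives $H^1(\QQ_q,T'\otimes K)=0$. So the value at $\varphi_q$ of a cocycle representing $\cc'$ lies in $(\varrho'(\varphi_q)-1)(T'\otimes K)$. Now $\varrho'(\varphi_q)=g_q\diag(q,1)g_q^{-1}$. Hence this value has coefficient zero at $g_qe_0$ in the basis $(g_qe_j)_j$. That basis is congruent to $(e_j)_j$ modulo $p^n$, so $a_q(x)=0$.

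Proposition \ref{prop:schur}(a) therefore applies to $x$. Since $\cc'$ is primitive and $H^1(G_{S\cup Q},T')/p^n$ injects into $H^1(G_{S\cup Q},\ol T)$, the class $x$ has order at least $p^{n-c}$. The second assertion of the proposition then forces $\ord_pb\leq c$. The first gives $b(\LL_m(g)-\lambda_m)\in p^{n-c}\OO$. Thus $\LL_m(g)\equiv\lambda_m\pmod{p^{n-c}}$, and (b) holds for large $n$.
\end{proof}

\begin{corollary}
For any $f$ and $\nu$, the sequences $(\LL_1(g),\LL_3(g),\LL_5(g),\dots)$ which arise from ordinary non-CM newforms $g\equiv f\pmod{p^\nu}$ of weight $k$ and trivial character include a dense subset of $\prod_{m\text{ odd}}K$. In particular, for each $M$, infinitely many such $g$ have $\LL_1(g),\LL_3(g),\dots,\LL_M(g)$ non-zero and pairwise distinct.
\end{corollary}

\begin{remark}
It follows that the matrix of derivatives in theorem \ref{thm:A} obeys no universal constraint beyond having the $t_m$ as eigenvectors. In particular, the extra relation asked for at the end of \cite{H10} does not hold in general.
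\end{remark}

\section{The symmetric square and sixth power of an elliptic curve}

In this section $m\in\{1,3\}$ and $K=\Qp$. Let $D\in\{7,11,19,43,67,163\}$, and suppose that $p$ splits in $\QQ(\sqrt{-D})$. The primes for which such a $D$ exists have density $63/64$.

The field $\QQ(\sqrt{-D})$ has class number one. The $j$-invariant $j_0$ of its ring of integers satisfies $j_0=1728-Dh^2$, with $h=27$, $56$, $216$, $4536$, $46872$, $40133016$ respectively. A curve with invariant $j_0$ has ordinary reduction at $p$, with endomorphism algebra $\QQ(\sqrt{-D})$. So $j_0\not\equiv0,1728\pmod p$, that is, $p\nmid Dhj_0$.

\subsection{Constructing the curves and the global cohomology class}

Let $s$ be a coordinate on $\mathbf P^1_\QQ$ and put $j=s^2+1728$. Over the open set $U$ where $j\neq0,1728,\infty$, consider the elliptic curve
\[ \EE:\ Y^2+XY=X^3-\frac{36X+1}{j-1728}, \]
which has invariant $j$ and discriminant $j^2/(j-1728)^3$. Let $Z\subseteq U$ be the closed point $j=j_0$. Its geometric points are $z=-h\sqrt{-D}$ and $\bar z=h\sqrt{-D}$.

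Write $p=\pi\bar\pi$ in $\QQ(\sqrt{-D})\subseteq\Qp$, with $\ord_p\pi=1$, and put $\xi=\pi/\bar\pi$. Let $N_0$ be the product of the primes $\ell\neq p$ dividing $6Dhj_0$. Choose $r_0\geq1$ with $\pi^{r_0}\equiv1\pmod{2N_0h}$. For each positive multiple $r$ of $r_0$ we can write
\[ \pi^r=a_r+b_rh\sqrt{-D},\qquad a_r,b_r\in\ZZ,\quad N_0\mid b_r,\quad p\nmid b_r. \]
Let $E_r$ be the fibre of $\EE$ at $s_r=a_r/b_r$. Then
\begin{equation}\label{eq:j}
j(E_r)=j_0+p^r/b_r^2 .
\end{equation}
So $E_r$ is an elliptic curve over $\QQ$ with good ordinary reduction at $p$. It is non-CM, since its $j$-invariant is not an integer. We write $\LL_m(E_r)$ for the invariant of the associated newform.

Let $\bV_m=(\Sym^{2m}V_p\EE)(-m)$, a local system on $U$. The Galois group of $\QQ(\sqrt{-D})$ acts on $V_p\EE_z$ through a torus. So there is a non-zero vector $v\in H^0(Z,\bV_m)$.

\begin{proposition}\label{prop:green}
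There is a class $\mathcal G_m\in H^1(U\setminus Z,\bV_m(1))$ with residue $v$ along $Z$, whose restriction to the geometric inertia group at every other point of $\mathbf P^1$ is trivial.
\end{proposition}
\begin{proof}
Let $\iota:U\to\mathbf P^1$ be the inclusion. The projective monodromy of $\EE$ is Zariski dense in $\PGL_2$, so $H^0$ and $H^2$ of $\iota_*\bV_m$ on $\mathbf P^1_{\ol\QQ}$ vanish. The local projective monodromy is non-trivial unipotent at $\infty$, of order $3$ at the two points with $j=0$, and trivial at $s=0$. So the Euler characteristic is
\[ 2(2m+1)-2m-2\bigl(2m-2\lfloor m/3\rfloor\bigr), \]
which is $0$ for $m=1$ and $m=3$. Hence $H^1(\mathbf P^1_{\ol\QQ},\iota_*\bV_m)=0$ as well.

The residue map therefore identifies $H^1((\mathbf P^1\setminus Z)_{\ol\QQ},\iota_*\bV_m(1))$ with the sum of the stalks of $\bV_m$ at $z$ and $\bar z$. The vector $v$ gives a $G_\QQ$-invariant class. This class descends to $\QQ$ by inflation--restriction, because $\bV_m$ has no geometric invariants.
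\end{proof}

\subsection{Properties of the global cohomology class}

\begin{lemma}\label{lem:away}
The specialization $\mathcal G_m(s_r)\in H^1(\QQ,V_m(E_r)(1))$ is trivial at every prime $\ell\neq p$.
\end{lemma}
\begin{proof}
If $\ell\mid b_r$, then $E_r$ is potentially multiplicative at $\ell$, and the whole local group vanishes by lemma \ref{lem:local}(a).

Suppose $\ell\nmid b_r$, so that $\ell\nmid6Dhj_0$. Let $R_\ell$ be the strict henselization of $\ZZ_\ell$. An ordering of the points of order $2$ determines a square root of the discriminant, and $j-1728=c_6^2/\mathrm{disc}$. So the modular curve $Y(6)$ over $R_\ell$ has a finite map to the affine $s$-line. Let $Y'$ be the complement in $Y(6)$ of the locus $j=j_0$. This locus is \'etale over $R_\ell$, so $Y'$ is the complement of a relative \'etale divisor in the smooth proper curve $X(6)$.

The universal elliptic curve extends $\bV_m$ to $Y'$. By proposition \ref{prop:green}, $\mathcal G_m$ pulls back to the generic fibre of $Y'$. By tame base change \cite[Exp.~XIII]{SGA1}, $H^1(Y',\bV_m(1))$ maps isomorphically to the cohomology of the geometric generic fibre. The $H^1$ of the generic fibre injects into the latter group, as there are no geometric invariants. Hence $\mathcal G_m$ extends to $Y'$.

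By \eqref{eq:j}, the point $s_r$ lifts to a point of $Y'$ over a finite extension of $R_\ell$. So $\mathcal G_m(s_r)$ vanishes on an open subgroup of $I_\ell$, and hence on $I_\ell$. By lemma \ref{lem:local}(a), it is trivial at $\ell$.
\end{proof}

Let $0\to\bV_m(1)\to\bL_m\to\Qp\to0$ be the extension on $(U\setminus Z)_{\Qp}$ defined by $\mathcal G_m$. It is geometrically non-split and $\bV_m$ is geometrically absolutely irreducible, so its geometric endomorphisms are scalars. By Petrov's theorem \cite[Theorem 1]{Pe23}, a local system with this property on a smooth variety over a $p$-adic field becomes de Rham after a twist by a character of the Galois group. Looking at the quotient $\Qp$, we see that the character is itself de Rham. So $\bL_m$ is de Rham.

We now work near $z$, with the coordinate $x=(s-z)/(s-\bar z)$. It satisfies $x(s_r)=\xi^r$. Let $\Delta$ be the disc $|x|\leq|p|^e$, where $e\geq1$ may be increased as needed. Its ring of functions is $R=\Qp\langle y\rangle$, with $y=x/p^e$.

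Over $\Zp\langle y\rangle$, the curve $\EE$ has constant ordinary reduction. The connected--\'etale sequence makes $V_p\EE$ an extension of a constant unramified character $\delta$ by $\chi\delta^{-1}$. So on $\Spec R$ the local system $\bV_m$ has a filtration $F^i$ whose graded pieces are the constant characters $\psi^i$, with $\psi=\chi\delta^{-2}$. Since $v$ is $G_p$-invariant, it lies in $F^0$ and has non-zero image in $\gr^0=\Qp$. We scale $v$ so that this image is $1$.

\begin{proposition}\label{prop:disc}
If $\Delta$ is small enough, $\bL_m$ has a local subsystem $\bL_m^0$ on $\Spec R[1/x]$ which is an extension of $\Qp$ by $(F^0\bV_m)(1)$. There are $\epsilon_m\in\Qp$ and $\Phi_m\in R$ such that, for all large $r$,
\begin{equation}\label{eq:Lr}
\LL_m(E_r)=\frac{r\log_p\xi+\Phi_m(\xi^r)}{r+\epsilon_m}.
\end{equation}
\end{proposition}
\begin{proof}
We first show that, for $i\neq0$, any class in $H^1(\Spec R,\chi\psi^i)$ becomes constant on the disc with coordinate $y'=y/p$. For a finite extension $L/\Qp$, the ring $L\langle y\rangle$ is principal. So a geometric class with values in $\mu_{p^n}$ is the Kummer class of a unit $w\in L\langle y\rangle^\times$ with $w(0)=1$, for some $L$. Such a unit lies in $1+py'\OO_L\langle y'\rangle$, a group which $\log_p$ identifies with $py'\OO_L\langle y'\rangle$. Letting $n$ grow, we obtain a $G_p$-equivariant map
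\[ H^1(\Spec R\otimes\ol\QQ_p,\Qp(1))\longrightarrow\mathbf C_p[[y']] \]
whose kernel restricts to zero on the smaller disc. By Tate's theorem, $\mathbf C_p\otimes\psi^i$ has no $G_p$-invariants. So our class is geometrically trivial on the smaller disc, and there it comes from $H^1(\Qp,\chi\psi^i)$.

The residue of $\mathcal G_m$ at $z$ lies in $F^0$. Hence $\bL_m/(F^0\bV_m)(1)$ extends to $\Spec R$. It is an extension of $\Qp$ by a local system with graded pieces $\chi\psi^i$, for $-m\leq i\leq-1$. We split off these pieces in turn, beginning with $i=-m$. At each step the obstruction is a class in $H^1(\Spec R,\chi\psi^i)$, which is constant after shrinking $\Delta$. Its value at a point $x\neq0$ is a subquotient of a de Rham representation, so it lies in $H^1_g(\Qp,\chi\psi^i)$. This group is zero by \cite[Corollary 3.8.4]{BK90}: the character $\chi\psi^i$ is non-trivial and has zero tangent space, and the crystalline Frobenius eigenvalue of its Tate dual $\psi^{-i}$ is not a unit. This constructs $\bL_m^0$.

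The quotient $\bL_m^0/(F^1\bV_m)(1)$ defines a class in
\[ H^1(\Spec R[1/x],\Qp(1))=\bigl(x^{\Zp}\times p^{\Zp}\times(1+p\Zp\langle y\rangle)\bigr)\otimes_{\Zp}\Qp . \]
The exponent of $x$ is the residue, which is $1$. Let $\epsilon_m$ be the exponent of $p$, and let $\Phi_m\in R$ be the logarithm of the last component.

For large $r$ the point $s_r$ lies in $\Delta$. By lemma \ref{lem:away}, $\mathcal G_m(s_r)$ is then a dual class for $E_r$. It has $\ord_p\kappa=r+\epsilon_m$ and $\log_p\kappa=r\log_p\xi+\Phi_m(\xi^r)$. Now apply lemma \ref{lem:dual}.
\end{proof}

\subsection{A differential equation}

We use the functor $D_{\mathrm{dR}}$ of \cite[Theorem 3.9]{LZ17}, from de Rham local systems to filtered vector bundles with a connection satisfying Griffiths transversality. It is an exact tensor functor and commutes with pull-back. On an algebraic variety it takes values in algebraic bundles and connections, and it sends $V_p\EE$ to the de Rham homology $\mathcal H$ of $\EE$ with its Gauss--Manin connection \cite[Theorem 1.1 and \S4.1]{DLLZ23}. The operator $\theta$ and the function $P$ below are local forms of Serre's operator and of the Eisenstein series of weight two, as in \cite{Ka73}.

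\begin{proposition}\label{prop:indep}
The functions $1$, $\Phi_1$, $\Phi_3$ are linearly independent over $\Qp$.
\end{proposition}
\begin{proof}
Let $\mathsf k=\Qp(s)$. The bundle $\mathcal H$ has a horizontal alternating pairing. Choose an algebraic generator $\omega_0$ of $\Fil^0\mathcal H$ near $z$. The Kodaira--Spencer map is an isomorphism at $z$. So there is a derivation $\partial$ of $\mathsf k$, regular and non-zero at $z$, with $\langle\omega_0,\nabla_\partial\omega_0\rangle=1$. Differentiating gives $\nabla_\partial^2\omega_0=B\omega_0$ with $B\in\mathsf k$.

On $\Delta$, the subsystem $\chi\delta^{-1}\subseteq V_p\EE$ gives a horizontal section $\eta$ which spans a complement of $\Fil^0\mathcal H$. Put
\[ \varpi=\langle\omega_0,\eta\rangle,\qquad P=\partial\varpi/\varpi,\qquad\omega=\omega_0/\varpi,\qquad\theta=\varpi^2\partial . \]
Then $\varpi$ is a unit near $z$, and
\[ \partial P=B-P^2,\qquad\nabla_\theta\omega=\varpi(\nabla_\partial\omega_0-P\omega_0)=\eta . \]
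If $P$ were algebraic over $\mathsf k$, the Gauss--Manin connection would have a horizontal line over the finite extension $\mathsf k(P)$. This is impossible, since subgroups of finite index in $\SL_2(\ZZ)$ act irreducibly on $\mathbf C^2$. So $P$ is transcendental over $\mathsf k$.

Put $\Psi_m=\log x+\Phi_m$. We claim that
\begin{equation}\label{eq:ode}
\theta^{m+1}\Psi_m=\varpi^{2m+2}\gamma_m\qquad\text{for some }\gamma_m\in\mathsf k^\times .
\end{equation}
On $\Delta$, the bundle $D_{\mathrm{dR}}(\bV_m(1))$ has the basis $w_i=\eta^{m+i}\omega^{m-i}$, for $-m\leq i\leq m$. The vector $w_i$ has Hodge degree $-i-1$, and $\nabla_\theta w_i=(m-i)w_{i+1}$. The $w_i$ with $i\geq0$ span $D_{\mathrm{dR}}((F^0\bV_m)(1))$.

In particular, $\nabla_\partial$ maps Hodge degree $a$ isomorphically to Hodge degree $a-1$ for $0\leq a\leq m-1$. Start with any section over $\mathsf k$ of $\Fil^0D_{\mathrm{dR}}(\bL_m)$ lifting $1$, and correct it one degree at a time. We obtain such a section $\varsigma$ with $\nabla_\partial\varsigma\in\mathsf k\,\omega_0^{2m}$. Thus $\nabla_\theta\varsigma\in\mathsf k\,\varpi^{2m+2}w_{-m}$.

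On the punctured disc, $\Fil^0D_{\mathrm{dR}}(\bL_m^0)$ has rank one. Let $\varsigma_0$ be its section lifting $1$. By Griffiths transversality, $\nabla_\theta\varsigma_0$ is a multiple of $w_0$. The multiple can be read off in the Kummer extension $\bL_m^0/(F^1\bV_m)(1)$. The Kummer extension of a unit $w$ has connection form $\pm dw/w$. So the multiple is $C\theta\Psi_m$ with $C\in\Qp^\times$.

Write $\varsigma=\varsigma_0+\sum_{i=-m}^{-1}h_iw_i$. Comparing coefficients in $\nabla_\theta\varsigma$ gives
\[ C\theta\Psi_m+(m+1)h_{-1}=0,\qquad\theta h_i+(m-i+1)h_{i-1}=0\quad(-m<i\leq-1), \]
and $\theta h_{-m}\in\mathsf k\,\varpi^{2m+2}$. Eliminating the $h_i$ gives \eqref{eq:ode} with $\gamma_m\in\mathsf k$. The left side of \eqref{eq:ode} has a pole at $x=0$, so $\gamma_m\neq0$.

For $\gamma\in\mathsf k$ we have
\[ \theta(\varpi^a\gamma P^i)=\varpi^{a+2}\bigl((a-i)\gamma P^{i+1}+\text{terms of lower degree in }P\bigr). \]
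By this formula and \eqref{eq:ode}, the functions $\varpi^{-8}\theta^4\log x$, $\varpi^{-8}\theta^4\Psi_1$, and $\varpi^{-8}\theta^4\Psi_3$ are polynomials in $P$ over $\mathsf k$, with leading terms
\[ 24(\partial x/x)P^3,\qquad20\gamma_1P^2,\qquad\gamma_3 . \]
Since $P$ is transcendental, they are linearly independent. Hence $\theta^4\Phi_1$ and $\theta^4\Phi_3$ are linearly independent, which proves the proposition.
\end{proof}

\subsection{Independence of the two \texorpdfstring{$L$}{L}-invariants}

\begin{theoremA}\label{thm:C}
Let $p$ be an odd prime which splits in $\QQ(\sqrt{-D})$ for some $D\in\{7,11,19,43,67,163\}$. Let $E_r$, for positive multiples $r$ of $r_0$, be the non-CM elliptic curves over $\QQ$ with good ordinary reduction at $p$ constructed above. For every non-zero $\Pi\in\ol\QQ_p[X_1,X_3]$, the set of $r$ with
\[ \Pi(\LL_1(E_r),\LL_3(E_r))=0 \]
has density zero. In particular, for all $r$ outside a set of density zero, the $L$-invariants of the symmetric square and the symmetric sixth power of $E_r$ are non-zero and different from each other.
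\end{theoremA}
\begin{proof}
Put $B_m=\Phi_m-\epsilon_m\log_p\xi$. By \eqref{eq:Lr}, $\LL_m(E_r)$ is the value at $(\mathsf r,x)=(r,\xi^r)$ of the function
\[ \Lambda_m(\mathsf r,x)=\log_p\xi+\frac{B_m(x)}{\mathsf r+\epsilon_m}. \]
Up to a non-zero factor, the Jacobian of $(\Lambda_1,\Lambda_3)$ with respect to $(\mathsf r,x)$ is
\[ B_3B_1'\,(\mathsf r+\epsilon_1)-B_1B_3'\,(\mathsf r+\epsilon_3). \]
The coefficient of $\mathsf r$ is non-zero, because $B_1$ and $B_3$ are linearly independent by proposition \ref{prop:indep}. So $\Lambda_1$ and $\Lambda_3$ are algebraically independent over $\ol\QQ_p$.

Clearing denominators in $\Pi(\Lambda_1,\Lambda_3)$ therefore gives a non-zero element $G\in(R\otimes\ol\QQ_p)[\mathsf r]$. Write $G=\sum_{i\geq i_0}G_i(\mathsf r)x^i$, where $G_{i_0}$ is a non-zero polynomial. If $G(r,\xi^r)=0$, then $|G_{i_0}(r)|\leq C'p^{-r}$ with $C'$ independent of $r$. So for every $\varepsilon>0$, all but finitely many such $r$ satisfy $|G_{i_0}(r)|\leq\varepsilon$. The density of the integers with this property tends to zero with $\varepsilon$, since $G_{i_0}$ has finitely many roots. For the last assertion take $\Pi=X_1X_3(X_1-X_3)$.
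\end{proof}

\end{document}
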